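\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\side}{side}

\title{Optimal Average Dilation with a Linear Number of Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The average dilation, or average stretch factor, of a Euclidean graph is the mean over all pairs of vertices of the ratio between their network distance and their Euclidean distance. Dujmovi\'c, Morin and Smid asked how low it can be made with $O(n)$ edges on an arbitrary set of $n$ points in $\Reals^d$. They proved an upper bound of $1+O((\log n/n)^{1/(2d+1)})$ and a lower bound of $1+\Omega(n^{-1/2})$.

We show that the answer is $1+\Theta(n^{-1/(2d-2)})$ for every fixed $d\geq 2$, which is $1+\Theta(n^{-1/2})$ in the plane. More generally, the best bound for $m$ edges is $1+\Theta(m^{-1/(2d-2)})$, for $m$ ranging from linear to quadratic. We use no Steiner points and assume nothing about the distribution or the spread of the points.

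The construction uses bridges that resemble the bridging pairs with which Alewijnse, Bouts, ten Brink and Buchin analyzed the greedy spanner on random points. We show that on any point set, every distant pair is joined by an almost straight chain of bridges, and that the empty space next to a bridge limits how many bridges there can be. This also gives a tight additive result: for points in a cube of side $L$, adding $O(L^{2d-2})$ edges to a $2$-spanner preserves all distances up to an additive constant.
\end{abstract}

\section{Introduction}

A \emph{Euclidean graph} has a finite set of points in $\Reals^d$ as its vertices, and each of its edges is as long as the segment joining its endpoints. The \emph{dilation} of two vertices is the length of a shortest path between them divided by their Euclidean distance. The graph is a \emph{$t$-spanner} if no pair has dilation above $t$. For fixed $d$ and $t>1$, every set of $n$ points has a $t$-spanner with $O(n)$ edges~\cite{NS}. This breaks down when $t$ tends to $1$: on some point sets every $(1+\eps)$-spanner has $\Omega(n/\eps^{d-1})$ edges~\cite{LS}.

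In a transport or communication network, a detour between a few nearby sites may be acceptable if the typical route is nearly straight. This is measured by the \emph{average dilation}, the mean dilation of all $\binom n2$ pairs. Constant average dilation can be achieved in any metric space with $O(n)$ edges~\cite{CDG}, and even with a tree~\cite{ABN}. For well-distributed points in the plane, Aldous and Kendall~\cite{AK} obtained average dilation $1+o(1)$ with a short network that uses Steiner points.

Dujmovi\'c, Morin and Smid~\cite{DMS} asked how low the average dilation can be made with $O(n)$ edges, on arbitrary points and without Steiner points. They showed that $1+O((\log n/n)^{1/(2d+1)})$ is always possible, and that some planar point sets require $1+\Omega(n^{-1/2})$. To our knowledge neither bound has been improved since. Even in the plane, the exponent was only known to lie between $1/5$ and $1/2$.

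We settle this question in every dimension. We show that $O(n+\eps^{2-2d})$ edges always suffice for average dilation $1+\eps$ (Theorem~\ref{thm:main}), and we give a matching lower bound (Theorem~\ref{thm:lower}). Hence, for every fixed $d\geq2$, the best average dilation that can be guaranteed with $m$ edges is
\[
1+\Theta\bigl(m^{-1/(2d-2)}\bigr)\qquad\text{for all } C_d\,n\leq m\leq n^2/2^{2d+1},
\]
where $C_d$ is a constant. In the plane the lower bound of~\cite{DMS} is therefore the truth, and for $d\geq 3$ both of their bounds are improved. Our graph is obtained by adding edges to a spanner of our choice, so its worst-case dilation can be kept below any fixed $t>1$ as well.

Our construction has a parallel in the work of Alewijnse, Bouts, ten Brink and Buchin~\cite{ABBB} on computing the greedy spanner. They place two thin boxes along a segment $ab$. If the boxes are far enough apart, then any edge from one box to the other \emph{bridges} the pair $(a,b)$: it gives $(a,b)$ a short path once two closer pairs have one. If moreover the region around the boxes holds no other points, then the edge is \emph{mandatory} for every spanner. On uniformly distributed points, such configurations occur with high probability near every point and in every direction, so that distant pairs need no attention.

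We also use a configuration of two boxes with empty space between them, but we cannot rely on chance to produce it. Instead we search along $ab$ from both ends, with boxes that grow as we move inward, and we jump over whatever is empty. Every jump is then a bridge. We use the empty space to count the bridges: each bridge keeps a whole bundle of lines free of points over a length comparable to its own, and a line has only so much length to give. As a result, $O(L^{2d-2})$ edges give constant additive error to all pairs in a cube of side $L$. In the plane this is only a constant number of edges per unit of area.

A general point set has structure at many scales. We apply the additive result to the cells of a quadtree, with an accuracy that depends on how many pairs benefit. Pairs with one point in a tiny but heavily populated cluster need separate treatment. This difficulty was identified in~\cite{DMS}, where each point gets a direct edge to such a cluster. We also spend one edge per point, but ours may lead to an intermediate hub.

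Several ingredients are borrowed. Paths whose sideways slack grows with the distance from an endpoint appear in Solomon's shallow-light trees~\cite{Sol}. Integrating over lines is the basic method of integral geometry~\cite{San}, and random lines are central to~\cite{AK}. We also use shifted quadtrees (see~\cite{Chan}) and heavy paths~\cite{ST}.

Section~\ref{sec:bridges} defines bridges and proves the lemmas we need about them. Section~\ref{sec:cube} contains the additive result, and Section~\ref{sec:general} turns it into the bound on the average dilation. Section~\ref{sec:lower} shows that both are tight.

\section{Bridging Boxes}\label{sec:bridges}

This section introduces our version of a bridge. We show that the edge of a bridge wastes little length, and that there are few such edges.

The dimension $d\geq2$ is fixed, and hidden constants may depend on it. Let $P$ be a set of $n\geq2$ points in $\Reals^d$. We write $|ab|$ for Euclidean distance and $\delta_G(a,b)$ for distance in a graph $G$. We fix an arbitrary $2$-spanner $G_0$ on $P$. An edge set $E$ \emph{serves} a pair $(a,b)$ \emph{with excess} $e$ if $\delta_{G_0\cup E}(a,b)\leq|ab|+e$.

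\begin{lemma}\label{lem:snap}
Let $a,a',b,b'\in P$ with $|aa'|,|bb'|\leq g$. If $E$ serves $(a',b')$ with excess $e$, then it serves $(a,b)$ with excess $e+6g$.
\end{lemma}
\begin{proof}
The paths in $G_0$ from $a$ to $a'$ and from $b'$ to $b$ have total length at most $4g$, and $|a'b'|\leq|ab|+2g$.\qed
\end{proof}

For the rest of this section, let $X\subseteq P$ lie in $[0,L]^d$. We single out one coordinate and write a point as $p=(x(p),y(p))\in\Reals\times\Reals^{d-1}$. Let $\|\cdot\|$ be the maximum norm on $\Reals^{d-1}$. A \emph{line} is the graph of an affine map $\ell\colon\Reals\to\Reals^{d-1}$. Its \emph{slope} is the vector $\ell(1)-\ell(0)$, and bounds on slopes refer to $\|\cdot\|$. The \emph{offset} of $p$ from $\ell$ is $\off_\ell(p)=\|y(p)-\ell(x(p))\|$.

For every \emph{level} $i=0,1,2,\dots$ we define a width and a length,
\[
w_i=2^i\qquad\text{and}\qquad r_i=8^i .
\]
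A \emph{level-$i$ interval} has the form $[kr_i,(k+1)r_i)$ for an integer $k$. A \emph{level-$i$ box} is given by a level-$i$ interval $I$ and a line $f$ whose values at both ends of $I$ lie in $w_i\mathbb Z^{d-1}$. It consists of the points $z$ with $x(z)\in I$ and $\off_f(z)\leq2w_i$. In every box that meets $X$ we fix one point of $X$ as its \emph{representative}.

Suppose that $p\in X$ and $\off_\ell(p)\leq w_i$. Take the level-$i$ interval containing $x(p)$, and round the coordinates of $\ell$ at its two ends down to multiples of $w_i$. This moves $\ell$ by at most $w_i$ on the interval, so it defines a box containing $p$. We denote the representative of this box by $\rep_i(\ell,p)$. The point $\hat p=\rep_i(\ell,p)$ satisfies
\begin{equation}\label{eq:rep}
|x(\hat p)-x(p)|\leq r_i\qquad\text{and}\qquad\off_\ell(\hat p)\leq3w_i .
\end{equation}

An \emph{$(i,j)$-bridge} is a triple $(\ell,p,q)$ of a line of slope at most $1$ and two points of $X$ that satisfies the following conditions, in which $s=x(q)-x(p)$ is called the \emph{span}.
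\begin{description}
\item[(B1)] $\off_\ell(p)\leq w_i$ and $\off_\ell(q)\leq w_j$.
\item[(B2)] $s\geq7\max(r_i,r_j)$.
\item[(B3)] No $z\in X$ has $r_{i+3}\leq\tau\leq s/128$ and $\off_\ell(z)\leq3w_i+w_j\tau/s$, where $\tau=x(z)-x(p)$.
\item[(B4)] No $z\in X$ has $r_{j+3}\leq\tau\leq s/128$ and $\off_\ell(z)\leq3w_j+w_i\tau/s$, where $\tau=x(q)-x(z)$.
\end{description}
The \emph{edge} of the bridge joins $\rep_i(\ell,p)$ to $\rep_j(\ell,q)$. Conditions (B3) and (B4) say that a box that is much shorter than the span has an empty truncated cone in front of it.

The next lemma is an additive counterpart of the two-rectangle lemma of~\cite{ABBB}.

\begin{lemma}\label{lem:loss}
Let $\hat p\hat q$ be the edge of an $(i,j)$-bridge $(\ell,p,q)$, and let $u$ be the unit vector along $\ell$ with $x(u)>0$. Then $|\hat p\hat q|\leq\langle\hat q-\hat p,u\rangle+4d\cdot2^{-\max(i,j)}$.
\end{lemma}
\begin{proof}
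Let $k=\max(i,j)$, and write $\hat q-\hat p=\tau u+v$ with $x(v)=0$. By (B2) and~\eqref{eq:rep} we have $\tau\geq5r_k$ and $|v|^2\leq36dw_k^2$. By the inequality of arithmetic and geometric means,
\[
|\hat p\hat q|\leq\frac{|\tau u+v|^2+\tau^2}{2\tau}=\tau+\langle v,u\rangle+\frac{|v|^2}{2\tau}\leq\langle\hat q-\hat p,u\rangle+\frac{36d\,4^k}{10\cdot8^k},
\]
which gives the bound.\qed
\end{proof}

To count bridges we need a measure on lines. We identify a line with the pair formed by its value at $0$ and its slope, and write $\vol$ for the resulting Lebesgue measure on $\Reals^{2d-2}$. Using the value at any other fixed $x$-coordinate gives the same measure. The \emph{shadow} of an $(i,j)$-bridge $(\ell,p,q)$ is the set of lines $\ell'$ with
\[
\|\ell'(x(p))-\ell(x(p))\|\leq w_i\qquad\text{and}\qquad\|\ell'(x(q))-\ell(x(q))\|\leq w_j .
\]
Its volume is $(4w_iw_j/s)^{d-1}$. By (B2), the slopes of $\ell$ and of such a line $\ell'$ differ by at most
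\begin{equation}\label{eq:slope}
(w_i+w_j)/s\leq4^{-\max(i,j)}=\min(w_i/r_i,\,w_j/r_j).
\end{equation}
In particular, all lines in a shadow have slope at most $2$.

\begin{lemma}\label{lem:count}
Fix $i$ and $j$, and let $\mathcal F$ be a family of $(i,j)$-bridges with pairwise different edges. If a set of lines $\Lambda$ contains all their shadows, then $|\mathcal F|=O(2^{-i-j}L^{d-1}\vol(\Lambda))$. In particular, $|\mathcal F|=O(2^{-i-j}L^{2d-2})$.
\end{lemma}
\begin{proof}
Fix a line $\ell'$, and let $\mathcal F'$ consist of the bridges in $\mathcal F$ whose shadow contains $\ell'$. We claim that the spans of the bridges in $\mathcal F'$ add up to $O(L)$.

Let $S$ be the set of $x$-coordinates of the points of $X$ with offset at most $2w_i$ from $\ell'$. Define $S'$ in the same way with $2w_j$. Consider a bridge $(\ell,p,q)\in\mathcal F'$ of span $s$, and let $\sigma$ be the power of two with $\sigma\leq s<2\sigma$. Note that $r_i\leq\sigma\leq L$. For $0\leq\tau\leq s$, the lines $\ell$ and $\ell'$ differ by at most $w_i+w_j\tau/s$ at $x(p)+\tau$, and by at most $w_j+w_i\tau/s$ at $x(q)-\tau$. So (B1), (B3) and (B4) give
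\begin{align}
x(p)&\in S, & S\cap[x(p)+r_{i+3},\,x(p)+\sigma/128]&=\emptyset,\label{eq:left}\\
x(q)&\in S', & S'\cap[x(q)-\sigma/128,\,x(q)-r_{j+3}]&=\emptyset,\label{eq:right}
\end{align}
where an interval whose ends are in the wrong order is empty. Let $I$ be the level-$i$ interval containing $x(p)$, and $I'$ the level-$j$ interval containing $x(q)$. We call $(\sigma,I)$ the \emph{type} of the bridge.

We first show that $\mathcal F'$ has $O(1)$ bridges of each type. Within a type, the values $x(q)$ lie in an interval of length $r_i+\sigma\leq2\sigma$. By~\eqref{eq:right}, two of these values that differ by at most $\sigma/128$ differ by less than $r_{j+3}=512r_j$. This leaves $O(1)$ choices for $I'$. By~\eqref{eq:slope}, the line $\ell$ is within $2w_i$ of $\ell'$ at both ends of $I$, and within $2w_j$ of $\ell'$ at both ends of $I'$. Rounding $\ell$ can therefore produce only $O(1)$ pairs of boxes. The two boxes determine the edge, and the edges are pairwise different.

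Next we sum $\sigma$ over the types that occur. There are $O(L/r_i)$ choices for $I$, so the types with $\sigma\leq2^{17}r_i$ contribute $O(L)$. If $\sigma>2^{17}r_i$, then the interval in~\eqref{eq:left} has length at least $\sigma/256$. It lies in a connected component $\Gamma$ of $[0,2L]\setminus S$, and we charge the type to $\Gamma$. Since $x(p)\in S$, the left end of $\Gamma$ is within $512r_i$ of $x(p)$. So the types charged to $\Gamma$ involve only $O(1)$ intervals $I$, and their values $\sigma$ are powers of two not exceeding $256|\Gamma|$. They contribute $O(|\Gamma|)$. The components have total length at most $2L$, which proves the claim.

Integrating the claim over $\ell'\in\Lambda$ gives
\[
\sum_{\mathcal F}s\cdot(4w_iw_j/s)^{d-1}=O(L\vol(\Lambda)).
\]
As $s\leq L$ and $d\geq2$, each term is at least $2^{i+j}L^{2-d}$, and the first bound follows. For the second, a line $\ell'$ in a shadow has slope at most $2$ and satisfies $\off_{\ell'}(p)\leq2w_i\leq L$ for some $p\in[0,L]^d$. Hence $\|\ell'(0)\|\leq4L$, and we can take $\vol(\Lambda)=O(L^{d-1})$.\qed
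\end{proof}

\section{Point Sets in a Cube}\label{sec:cube}

\begin{theorem}\label{thm:cube}
If $X\subseteq P$ lies in an axis-parallel cube of side $L\geq1$, then there is a set of $O(L^{2d-2})$ edges that serves all pairs of points of $X$ with excess $O(1)$.
\end{theorem}

We outline the argument before giving the details. We route a pair $(a,b)$ through a sequence of \emph{stops}. A stop at distance about $8^i$ from the nearer endpoint may be $2^i$ away from the line $ab$. Reaching it wastes about $(2^i)^2/8^i=2^{-i}$, so the total waste is constant. Where there is no point to stop at, we move on to the next level. Long jumps are thus made only across empty space, which makes consecutive stops a bridge. Lemma~\ref{lem:count} counts the bridges of all spans at once, and its bound decays geometrically in both levels. This is why no logarithm appears, even in the plane.

\begin{proof}
Translate the cube to $[0,L]^d$. We assign each pair to a coordinate in which its points differ most, and treat the $d$ coordinates separately. It is therefore enough to serve the pairs $(a,b)$ with $\|y(b)-y(a)\|\leq D$, where $D=x(b)-x(a)>0$. If $D<r_3$, then $G_0$ alone gives excess at most $|ab|\leq512\sqrt d$. Otherwise, let $h\geq0$ satisfy $r_{h+3}\leq D<r_{h+4}$, and let $\ell$ be the line through $a$ and $b$. Its slope is at most $1$.

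\subsubsection{Choosing the Stops}
For $2\leq k\leq h$ define the \emph{window}
\[
W_k=\{z\in X\mid r_{k+1}\leq x(z)-x(a)<r_{k+2}\text{ and }\off_\ell(z)\leq w_k\}.
\]
The first stop is $a$, with level $0$. After a stop of level $i$, find the least $k$ with $i+2\leq k\leq h$ and $W_k\neq\emptyset$, and make any point of $W_k$ the next stop, with level $k$. The process ends when there is no such $k$. We call these the \emph{stops of $a$}. The \emph{stops of $b$} are defined in the same way, with $x(b)-x(z)$ in place of $x(z)-x(a)$. A stop of level $i$ is within $r_{i+2}$ of its endpoint in the $x$-direction.

The \emph{route} of $(a,b)$ lists the stops of $a$ by increasing level, followed by the stops of $b$ by decreasing level. Two consecutive stops form a \emph{hop}. The hop from a stop of $a$ to a stop of $b$ is the \emph{middle hop}, and the others are \emph{side hops}.

\subsubsection{Hops Are Bridges}
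Let $(p,q)$ be a hop with levels $i$ and $j$, and let $s=x(q)-x(p)$. We show that $(\ell,p,q)$ is an $(i,j)$-bridge. By symmetry we may assume that $p$ is a stop of $a$. Condition (B1) holds by construction. For a side hop we have $j\geq i+2$, so $s\geq r_{j+1}-r_{i+2}\geq7r_j$. For the middle hop we have
\begin{equation}\label{eq:middle}
s\geq D-2r_{h+2}\geq6r_{h+2}.
\end{equation}
This gives (B2) in both cases.

For (B3), put $k^*=j-1$ for a side hop and $k^*=h$ for the middle hop. In both cases $s\leq r_{k^*+4}$, and $W_k$ is empty for $i+2\leq k\leq k^*$. Suppose that $z$ violates (B3), and let $\tau=x(z)-x(p)$. Since $0\leq x(p)-x(a)\leq r_{i+2}\leq\tau/8$, we have
\[
r_{i+3}\leq\tau\leq x(z)-x(a)\leq\frac98\cdot\frac{s}{128}<r_{k^*+2}.
\]
Hence $r_{k+1}\leq x(z)-x(a)<r_{k+2}$ for some $k$ with $i+2\leq k\leq k^*$. Now $3w_i\leq\frac34w_k$. Also $w_j\leq s^{1/3}$ by (B2), and $\tau^{1/3}\leq4w_k$, so
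\[
w_j\tau/s\leq\tau^{1/3}(\tau/s)^{2/3}\leq4w_k\cdot128^{-2/3}\leq w_k/4 .
\]
Thus $\off_\ell(z)\leq w_k$, and $z$ belongs to the empty window $W_k$. This contradiction proves (B3).

For the middle hop, (B4) follows by symmetry. For a side hop it is vacuous, because $s\leq r_{j+2}<r_{j+3}$.

\subsubsection{Excess of a Route}
Replace every stop $p$ of level $i$ by $\rep_i(\ell,p)$. The edges of the hops then form a path from $\hat a=\rep_0(\ell,a)$ to $\hat b=\rep_0(\ell,b)$. Each value of $\max(i,j)$ occurs for at most three hops: one on each side and the middle one. When we add up the bounds of Lemma~\ref{lem:loss}, the inner products telescope. So the path has length at most
\[
\langle\hat b-\hat a,u\rangle+3\cdot4d\sum_{k\geq0}2^{-k}\leq|\hat a\hat b|+24d .
\]
By~\eqref{eq:rep}, both $|a\hat a|$ and $|b\hat b|$ are $O(1)$. By Lemma~\ref{lem:snap}, the edges of the route serve $(a,b)$ with excess $O(1)$.

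\subsubsection{Number of Edges}
We take the edges of all routes. For each $(i,j)$, keep one $(i,j)$-bridge for every edge that arises from such a bridge, and apply Lemma~\ref{lem:count}. The total is $\sum_{i,j\geq0}O(2^{-i-j}L^{2d-2})=O(L^{2d-2})$.\qed
\end{proof}

\section{Arbitrary Point Sets}\label{sec:general}

We need two standard tools. The first is a family of shifted quadtrees. Scale and translate $P$ into $[0,\frac12]^d$. For each $v\in\{0,\frac13\}^d$, subdivide the cube $[0,1)^d-v$ recursively and indefinitely into $2^d$ equal half-open cubes. The cubes that meet $P$ are the \emph{cells} of the tree. For any two distinct points $a,b\in P$, in one of the $2^d$ trees the smallest cell $Q$ containing both satisfies
\begin{equation}\label{eq:shift}
\side(Q)\leq6|ab|.
\end{equation}
This is clear if $|ab|\geq\frac13$. Otherwise choose $k\geq0$ with $2^{-k}/6\leq|ab|<2^{-k}/3$. The sets $2^{-k}\mathbb Z$ and $2^{-k}\mathbb Z-\frac13$ are at distance $2^{-k}/3$. So in each coordinate one of them does not separate $a$ from $b$, and we pick $v$ accordingly.

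The second tool is the heavy path decomposition of such a tree. The \emph{mass} of a set $Q$ is $\mu(Q)=|P\cap Q|/n$. In every cell we declare one child of largest mass \emph{heavy} and the other children \emph{light}. A \emph{heavy path} is a sequence of cells $Q_0\supset Q_1\supset\cdots$ that starts at the root or at a light child and always continues to the heavy child. Its \emph{top} is $Q_0$ and its \emph{mass} is $\mu(Q_0)$. Let $A(Q)$ be the set of points of $P$ in the light children of $Q$. It is nonempty for fewer than $n$ cells. A light child has at most half the mass of its parent, which gives the following.
\begin{description}
\item[(H1)] Let $\pi_1,\dots,\pi_z$ be the heavy paths whose tops contain a point $a\in P$, from the root down. Then $\pi_k$ has mass at most $2^{1-k}$. The cells $Q$ with $a\in A(Q)$ are those at which $a$ leaves $\pi_1,\dots,\pi_{z-1}$, one on each path.
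\item[(H2)] The heavy paths of mass at least $2^{-j}$ have total mass at most $j+1$, since by (H1) no point lies in more than $j+1$ of their tops. In particular, there are at most $(j+1)2^j$ of them.
\end{description}

\subsection{Reaching a Small Cluster}

Theorem~\ref{thm:cube} is wasteful if one point of every pair lies in a small cluster. In that case we can pay one edge per point and save on the main term. All cubes below are axis-parallel.

\begin{lemma}\label{lem:cluster}
Let $\gamma=1/(39d)$. Suppose that $A,B\subseteq P$ lie in a common cube of side $L\geq1$, that $A$ can be covered by $N$ unit cubes, and that $B$ lies in a cube of side $\rho L$ with $0<\rho\leq1$. Then $N+O(\rho^\gamma L^{2d-2})$ edges suffice to serve all pairs in $A\times B$ with excess $O(1)$. If $\rho L\leq1$, then $N$ edges suffice.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:snap} we may keep only one point per unit cube, so we assume $|A|\leq N$ and $|B|\leq(\rho L+1)^d$. Fix $c\in B$. If $\rho L\leq1$, we join every point of $A$ to $c$ and apply Lemma~\ref{lem:snap} again. So let $\rho L>1$, and put $\lambda=\rho^{-1/3}$. Then $1\leq\lambda^3\leq L$.

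The points $a\in A$ with $|ac|\leq L/\lambda$ lie, together with $B$, in a cube of side $2L/\lambda$. Theorem~\ref{thm:cube} serves their pairs with $O(L^{2d-2}/\lambda)$ edges. We remove these points from $A$.

We now send the remaining points to a few hubs. Partition space into cubes of side $\lambda$. In each such cube that meets $A$, pick a point $a_0\in A$ and let $u$ be the unit vector from $a_0$ towards $c$. Cut the cube into $O(\lambda^{d-1})$ columns parallel to $u$, using a unit grid in the hyperplane orthogonal to $u$. In each column that meets $A$, choose a point of $A$ furthest in direction $u$ as its \emph{hub}, and join the other points of $A$ in the column to it. This takes at most $N$ edges. The set $H$ of hubs has size $O(L^d/\lambda)$.

Let $a$ have hub $a'$ and let $b\in B$. We claim that
\begin{equation}\label{eq:hub}
|aa'|+|a'b|\leq|ab|+O(1).
\end{equation}
This is trivial if $b=a'$, so let $u'$ be the unit vector from $a'$ towards $b$. The vectors $b-a'$ and $c-a_0$ differ by at most $\sqrt d(\rho L+\lambda)$, and $|a_0c|>L/\lambda$. Hence $|u-u'|\leq2\sqrt d(\rho L+\lambda)\lambda/L\leq4\sqrt d/\lambda$. By the choice of the hub, $\langle a'-a,u\rangle\geq|aa'|-\sqrt d$. As $|aa'|\leq\sqrt d\lambda$, we obtain
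\[
|ab|\geq\langle b-a,u'\rangle=|a'b|+\langle a'-a,u'\rangle\geq|a'b|+|aa'|-\sqrt d-4d,
\]
which is~\eqref{eq:hub}. It therefore remains to serve the pairs in $H\times B$.

We use the routes from the proof of Theorem~\ref{thm:cube} with $X=H\cup B$, but only for these pairs. Note that $|X|=O(L^d/\lambda)$. Let $k\geq0$ be the largest integer with $2^k\leq\lambda^{1/(13d)}$. We count the edges of three kinds of hops.

\emph{Hops with a level above $k$.} By Lemma~\ref{lem:count}, they give $O(2^{-k}L^{2d-2})$ edges.

\emph{Side hops with both levels at most $k$.} A box is described by $2d$ integers: the ends of its interval and the values of its line there. Given the endpoint in $X$ to which the two stops belong, each of these integers has $O(8^k)$ possible values. Since $d\leq2d-2$, these hops give $O(|X|\,8^{4dk})=O(\lambda^{-1/13}L^{2d-2})$ edges.

\emph{Middle hops with both levels at most $k$.} The line $\ell$ of such a hop passes through a point $b\in B$. By~\eqref{eq:middle}, the $x$-distance from $b$ to the nearer stop of the hop is at most the span. So a line $\ell'$ in the shadow differs from $\ell$ by at most $3\cdot2^k$ at $x(b)$. As $\ell'$ has slope at most $2$, we get $\off_{\ell'}(c)\leq3\cdot2^k+3\rho L\leq6\cdot2^k\rho L$. All these shadows thus lie in a set of lines of volume $O((2^k\rho L)^{d-1})=O(L^{d-1}/\lambda)$. By Lemma~\ref{lem:count}, summed over the levels, these hops give $O(L^{2d-2}/\lambda)$ edges.

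Apart from the edges to the hubs, every count above is $O(\lambda^{-1/(13d)}L^{2d-2})=O(\rho^\gamma L^{2d-2})$.\qed
\end{proof}

\subsection{Ranking the Cells}

We now decide how accurately each cell of a tree is treated. A low rank will mean a high accuracy. Let $K=2/\gamma=78d$, and let $J\geq1$ be an integer to be chosen later.

For $0\leq j\leq J$ and every heavy path $Q_0\supset Q_1\supset\cdots$ of mass at least $2^{-j}$, we put a \emph{$j$-mark} on $Q_0$ and on every $Q_s$ with $\lfloor2^j\mu(Q_s)\rfloor>\lfloor2^j\mu(Q_{s+1})\rfloor$. The \emph{rank} of a cell is the least $j\leq J$ such that the cell is at most $Kj$ steps, up or down its heavy path, from a $j$-mark. If there is no such $j$, the rank is $J+1$.

A cell $Q=Q_s$ of rank $j$ is \emph{deep} if its heavy path has mass at least $2^{1-j}$, which forces $j\geq1$. Its \emph{core} is then $B(Q)=P\cap Q_{s+K(j-1)}$. For all other cells we set $B(Q)=\emptyset$.

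\begin{lemma}\label{lem:rank}
\begin{enumerate}
\item[(a)] For $j\leq J$ there are $O((j+1)^22^j)$ cells of rank $j$.
\item[(b)] Every cell $Q$ of rank $j$ satisfies $\mu(Q\setminus B(Q))\leq2^{1-j}$.
\item[(c)] If a deep cell $Q$ lies on a heavy path with top $Q_0$ and mass $M$, then $M\geq2^{-J}$ and $\side(Q)\leq M^K\side(Q_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A path of mass $M\geq2^{-j}$ carries at most $1+2^jM\leq2^{j+1}M$ of the $j$-marks. By (H2) there are at most $(j+1)2^{j+1}$ such marks, and each accounts for at most $2Kj+1$ cells. This proves (a).

If $Q$ is not deep, then $\mu(Q)<2^{1-j}$ and (b) holds. If $Q=Q_s$ is deep, then its path has received $(j-1)$-marks, but none within $K(j-1)$ steps of $Q$. So $\lfloor2^{j-1}\mu(\cdot)\rfloor$ takes the same value on $Q_s$ and on $Q_{s+K(j-1)}$, which gives (b). Since the top is marked, we also have $s>K(j-1)\geq K\log_2(1/M)$. Together with $j\leq J+1$ this gives (c).\qed
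\end{proof}

We will apply Lemma~\ref{lem:cluster} to $A(Q)$ and $B(Q)$ for every deep cell. A point can lie in $A(Q)$ for many cells, so we must check that it is not paid for many times.

\begin{lemma}\label{lem:cover}
Let $0<\eps\leq1$, and let $N(Q)$ be the least number of cubes of side $\eps\cdot\side(Q)$ that cover $A(Q)$. Then the sum of $N(Q)$ over the deep cells of one tree is at most $n+O(\eps^{-d}+J^22^J)$.
\end{lemma}
\begin{proof}
For a heavy path $\pi$ that has a deep cell, let $D_\pi$ be its largest deep cell. We say that a deep cell $Q$ \emph{uses} such a path if the top of the path lies in a light child of $Q$. To cover $A(Q)$, we first cover all of $D_\pi$ for every path $\pi$ that $Q$ uses. We then give each remaining point of $A(Q)$ a cube of its own.

Suppose that $a\in A(Q)\cap A(Q')$ for deep cells $Q'\subsetneq Q$. Then $Q$ uses the path $\pi$ of $Q'$, and $a\in Q'\subseteq D_\pi$. So every point gets a cube of its own for at most one cell, which accounts for at most $n$ cubes.

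Now let $\pi$ be a used path with mass in $[2^{-j},2^{1-j})$. By Lemma~\ref{lem:rank}(c) we have $j\leq J$, and each use of $\pi$ costs at most $(2^{(1-j)K}/\eps+1)^d$ cubes. By (H1), at most $j$ cells use $\pi$. By (H2), the total over all paths is at most
\[
\sum_{j=1}^J(j+1)2^j\cdot j\cdot2^d\bigl(2^{(1-j)Kd}\eps^{-d}+1\bigr),
\]
which is $O(\eps^{-d}+J^22^J)$.\qed
\end{proof}

\subsection{The Full Construction}

At no extra cost we can control some higher moments of the dilation as well. The average dilation is the case $\alpha=1$ of the following theorem.

\begin{theorem}\label{thm:main}
Let $d\geq2$, $1\leq\alpha<2d-2$ and $0<\eps\leq\frac12$. To every $2$-spanner on a set $P$ of $n$ points in $\Reals^d$ one can add $2^dn+O(\eps^{2-2d})$ edges such that the resulting graph $G$ satisfies
\[
\binom n2^{-1}\sum_{\{a,b\}\subseteq P}\left(\frac{\delta_G(a,b)}{|ab|}-1\right)^{\alpha}=O(\eps^\alpha).
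\]
The hidden constants depend only on $d$ and $\alpha$.
\end{theorem}
\begin{proof}
Fix $\beta$ with $1/(2d-2)<\beta<1/\alpha$, and put $\eta_j=\eps2^{\beta j}$. Let $J$ be the largest integer with $\eta_J\leq1$. Then $J\geq1$, $2^J\leq\eps^{-1/\beta}$ and $\eta_{J+1}>1$. In each of the $2^d$ trees, for each cell $Q$ with $A(Q)\neq\emptyset$, we add the following edges, where $j$ is the rank of $Q$.
\begin{enumerate}
\item If $j\leq J$, we apply Theorem~\ref{thm:cube} to $P\cap Q$, with $\eta_j\side(Q)$ as the unit of length. Thus $L=1/\eta_j$.
\item If $Q$ is deep, we apply Lemma~\ref{lem:cluster} to $A(Q)$ and $B(Q)$, with $\eps\cdot\side(Q)$ as the unit of length. Thus $L=1/\eps$, $N=N(Q)$ and $\rho=2^{-K(j-1)}$.
\end{enumerate}

We first count the edges for one tree. By Lemma~\ref{lem:rank}(a), and because $\beta(2d-2)>1$, the first rule adds
\[
\sum_{j=0}^JO\bigl((j+1)^22^j\cdot2^{-\beta(2d-2)j}\eps^{2-2d}\bigr)=O(\eps^{2-2d})
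\]
edges. In the second rule, the terms $N(Q)$ add up to $n+O(\eps^{-d}+J^22^J)$ by Lemma~\ref{lem:cover}. This is $n+O(\eps^{2-2d})$, since $d\leq2d-2$ and $1/\beta<2d-2$. Cells of rank $J+1$ need no further edges, because for them $\rho L=2^{-KJ}/\eps\leq1/\eta_{J+1}<1$. As $\gamma K=2$, the further edges of the other deep cells number
\[
\sum_{j=1}^JO\bigl((j+1)^22^j\cdot2^{-2(j-1)}\eps^{2-2d}\bigr)=O(\eps^{2-2d}).
\]

We now bound the dilations. Assign each pair $\{a,b\}$ to a tree in which its smallest common cell $Q$ satisfies~\eqref{eq:shift}. The two points lie in different children of $Q$, so we may name them such that $a\in A(Q)$. Let $j$ be the rank of $Q$.

If $b\in B(Q)$, the second rule gives excess $O(\eps\cdot\side(Q))$, and so dilation $1+O(\eps)$. Such pairs contribute $O(n^2\eps^\alpha)$ to the sum.

If $b\notin B(Q)$, the dilation is $1+O(\eta_j)$. This follows from the first rule if $j\leq J$, and from the $2$-spanner if $j=J+1$. By Lemma~\ref{lem:rank}(b), for given $a$ and $Q$ the number of such points $b$ is at most
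\[
n\min\bigl(\mu(Q),2^{1-j}\bigr)\leq n\,\mu(Q)^{1-\alpha\beta}\,2^{(1-j)\alpha\beta}.
\]
Each contributes $O(\eps^\alpha2^{j\alpha\beta})$, so together they contribute $O(n\eps^\alpha\mu(Q)^{1-\alpha\beta})$. By (H1), the $k$-th cell with $a\in A(Q)$ has mass at most $2^{1-k}$. Since $\alpha\beta<1$, the sum over these cells is $O(n\eps^\alpha)$. Summing over all $a$ and all trees gives $O(n^2\eps^\alpha)$.\qed
\end{proof}

Starting from a $2$-spanner with $O(n)$ edges~\cite{NS}, and taking $\alpha=1$ and $\eps$ a sufficiently large constant times $m^{-1/(2d-2)}$, we obtain our upper bound.

\begin{corollary}\label{cor:main}
For every $d\geq2$ there is a constant $C_d$ such that for all $m\geq C_dn$, every set of $n$ points in $\Reals^d$ has a $2$-spanner with at most $m$ edges and average dilation $1+O(m^{-1/(2d-2)})$.
\end{corollary}

\section{Lower Bounds}\label{sec:lower}

We show that Corollary~\ref{cor:main} is tight in every dimension. In the plane, and for a linear number of edges, it is tight even on random points.

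\subsection{Clustered Points}

For $d=2$ and $m=\Theta(n)$, the following bound is due to Dujmovi\'c, Morin and Smid~\cite{DMS}. We use the familiar instance of two facing grids, in which all edges across are mandatory once the allowed excess is small.

\begin{theorem}\label{thm:lower}
Let $d\geq2$ and $1\leq m\leq n^2/2^{2d+1}$. There is a set of $n$ points in $\Reals^d$ on which every graph with at most $m$ edges has at least $n^2/32$ pairs of dilation $1+\Omega(m^{-1/(2d-2)})$. Its average dilation is therefore $1+\Omega(m^{-1/(2d-2)})$.
\end{theorem}
\begin{proof}
Let $k=\lceil(2m)^{1/(2d-2)}\rceil$, so that $k^{2d-2}\geq2m$ and $k^{d-1}\leq2^{d-1}\sqrt{2m}\leq n/2$. Put $g=1/(2k\sqrt d)$. The \emph{sites} are the points of $\{0,1\}\times\{0,g,\dots,(k-1)g\}^{d-1}$. We call a site \emph{left} or \emph{right} according to its first coordinate. Divide $n$ points as evenly as possible over the sites, placing each within distance $g/(8n)$ of its site. Every site gets at least $n/(4k^{d-1})$ points.

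In a graph with at most $m$ edges, at least half of the $k^{2d-2}$ pairs of a left site $u$ and a right site $v$ have no edge between their points. Let $a$ and $b$ be points of such sites $u$ and $v$. There are at least $n^2/32$ such pairs $(a,b)$.

Take any simple path from $a$ to $b$, and move each of its vertices to its site. The resulting walk steps from a left site $u'$ to a right site $v'$ with $(u',v')\neq(u,v)$. The function $z\mapsto\sqrt{1+z^2}$ is $\frac12$-Lipschitz on $[0,\frac12]$, so $|u'v'|\geq|uv|-\frac12(|uu'|+|vv'|)$. The walk thus has length at least
\[
|uu'|+|u'v'|+|v'v|\geq|uv|+\tfrac12(|uu'|+|vv'|)\geq|uv|+g/2 .
\]
Moving the vertices back changes each of the at most $n-1$ edge lengths, and the distance between the ends, by at most $g/(4n)$. So the path has length at least $|ab|+g/4$. As $|ab|\leq2$, the pair has dilation at least $1+g/8$.\qed
\end{proof}

The same instance shows that Theorem~\ref{thm:cube} is tight. With one point on each site, an excess below $g/2$ for all pairs requires all $k^{2d-2}$ edges across, of which a sparse $2$-spanner has only $O(k^{d-1})$. Scaling until $g/2$ exceeds the allowed constant gives a cube of side $\Theta(k)$.

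It also shows that Theorem~\ref{thm:main} does not extend to $\alpha>2d-2$. Fix an integer $z$, let $n$ be a large multiple of $z$, and let $m=\Theta(n)$. Place $z$ copies of the instance for $n/z$ points and $2m/z$ edges so far apart that leaving a copy never helps. At least half of the copies contain at most $2m/z$ edges. The $\alpha$-th moment is then $\Omega(z^{-1}(z/m)^{\alpha/(2d-2)})$, which exceeds $m^{-\alpha/(2d-2)}$ by a factor that is unbounded in $z$.

\subsection{Uniformly Distributed Points}

\begin{proposition}
Fix $\kappa\geq1$, and draw $n$ points uniformly and independently from a square. With probability tending to $1$, every graph on them with at most $\kappa n$ edges has average dilation $1+\Omega(n^{-1/2})$, where the constant depends on $\kappa$.
\end{proposition}
\begin{proof}
Let the square have side $\sqrt n$. Call a point \emph{crowded} if another point is within distance $1/10$. The expected number of crowded points is at most $\pi n/100$. Moving one point changes this number by $O(1)$, since a disk of radius $1/10$ holds only $O(1)$ points that are not crowded. By the bounded differences inequality~\cite{McD}, at most $n/4$ points are crowded, with probability tending to $1$.

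Divide the square into $k\times k$ equal subsquares, for a constant $k$. With probability tending to $1$, each holds at most $2n/k^2$ points. A cone of half-angle $1/k$ with its apex in the square meets $O(k)$ subsquares, and so holds $O(n/k)$ points. Choose $k$ such that any $\lfloor8\kappa\rfloor$ of these cones together hold at most $n/4$ points.

In a graph with at most $\kappa n$ edges, at least $n/2$ points $a$ have degree at most $8\kappa$ and are not crowded. For such a point, take the cones with apex $a$ around its edges. At least $3n/4-1$ other points $b$ lie outside all of them. A path from $a$ to $b$ with first edge $av$ has length at least
\[
|av|+|vb|\geq|ab|+|av|\bigl(1-\cos(1/k)\bigr)\geq|ab|+\bigl(1-\cos(1/k)\bigr)/10 .
\]
As $|ab|\leq\sqrt{2n}$, a constant fraction of all pairs has dilation $1+\Omega(n^{-1/2})$.\qed
\end{proof}

\section{Conclusion}

We have determined the best average dilation that a linear number of edges can guarantee on $n$ points in $\Reals^d$. It is $1+\Theta(n^{-1/(2d-2)})$, which answers the question of Dujmovi\'c, Morin and Smid.

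The main step was to find bridges in arbitrary point sets, similar to those of~\cite{ABBB} in random ones. With boxes of many sizes, every distant pair has a chain of bridges along it, and the empty space next to each bridge bounds their number. This gave a tight additive bound in a cube, which we then applied across the scales of a quadtree.

Some questions remain. Our graphs can have large degree, and we do not know whether the same average dilation is possible with bounded degree. We also need $C_dn$ edges for a sizable constant $C_d$, so the range between a spanning tree and $C_dn$ edges is not covered. Finally, following our proofs literally means routing every pair separately. It would be useful to construct an equally good graph in near-linear time.

\end{document}
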